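# The sharp lifespan and a Dini criterion at the Strauss exponent in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$ and let $p$ be the Strauss exponent. We prove that solutions of $\Box u=|u|^p$ with data of size $\varepsilon$ exist for a time $\exp(c\varepsilon^{-p(p-1)})$. This sharp bound was known only for $n\le8$ or for radial data. More generally, $\Box u=|u|^p\mu(|u|)$ has global small solutions if and only if $\int_0^1\mu(\lambda)^p\,d\lambda/\lambda<\infty$. Wang and Zhang proved this for $n=3$ and conjectured it for all $n$. For $n\ge4$ we assume subconformal growth at large $|u|$. When the integral diverges, we obtain matching lifespan bounds for all nonzero smooth compactly supported data.

## 1. Introduction

Let $n\ge2$, and let $p$ be the positive root of $(n-1)p^2-(n+1)p-2=0$. We study

$$\Box u:=u_{tt}-\Delta u=F(u),\qquad (u,u_t)|_{t=0}=(\varepsilon f,\varepsilon g),\tag{1.1}$$

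where $f,g\in C_c^\infty(\mathbb R^n)$ are supported in $\{|x|\le R\}$.

### Previous results

For $F=|u|^q$, small data can blow up if $1<q\le p$, while small solutions are global if $p<q\le\frac{n+3}{n-1}$. This is the Strauss conjecture. It was proved by John, Glassey, Sideris, Schaeffer, Zhou, Lindblad–Sogge [LS], Georgiev–Lindblad–Sogge [GLS] and Yordanov–Zhang [YZ]; see [WY, Tk] for the history. We address two problems that remained at the critical exponent.

**Problem A: the critical lifespan.** For $F=|u|^p$ the lifespan is conjectured to satisfy $\log T_\varepsilon\asymp\varepsilon^{-p(p-1)}$.

- Zhou [Z1, Z2] proved this for $n=2,3$.
- Takamura–Wakasa [TW] proved the upper bound for $n\ge4$, under sign conditions on the data. See also Zhou–Han [ZH].
- Lindblad–Sogge [LS] proved the lower bound when $n\le8$ or the data are radial. For general data in dimensions $n\ge9$, Tataru [Ta] obtained a weaker bound.

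Wang and Yu [WY] called the sharp lower bounds for $n\ge9$ and $q\le p$ "the last open problem in the Strauss conjecture". Lai–Zhou [LZ] then settled $q<p$. For $q=p$, the review [Tk] of December 2025 still lists the restriction to $n\le8$ or radial solutions.

**Problem B: the generalized Strauss conjecture.** Let $F=|u|^p\mu(|u|)$ with $\mu$ increasing.

- Chen–Reissig [CR] proved blow-up for $n\ge2$ and nonnegative data when $\lim_{\lambda\to0}\mu(\lambda)(\log\frac1\lambda)^{1/p}$ is large, under a convexity assumption. They also proved a radial global existence theorem for $n=3$.
- For $n=3$, Wang–Zhang [WZ] showed that the threshold is $\int_0^1\mu^p\,d\lambda/\lambda<\infty$. Their blow-up theorem treats $f=0$ and radial $g\ge0$. For general $\mu$, their lifespan bounds differ by an arbitrarily small power of $\varepsilon$.

Wang and Zhang conjectured that the same threshold holds for every $n\ge2$ when $\lambda\mu'(\lambda)=o(\mu(\lambda))$ as $\lambda\to0$. They noted that high dimensions may need an extra condition at large $|u|$, and they expected that $n=2$ needs none.

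### New results

Let $\mu:[0,1]\to[0,1]$ be continuous, nondecreasing and positive on $(0,1]$, with $\mu(1)=1$. The choice $\mu\equiv1$ is allowed. Put

$$A(T)=\int_{1/T}^1\mu(\lambda)^p\,\frac{d\lambda}{\lambda},\qquad 1\le T\le\infty .$$

Let $F:\mathbb R\to\mathbb R$ be locally Lipschitz with $F(0)=0$. We use three hypotheses.

- **(H1)** $|F'(s)|\le C_0|s|^{p-1}\mu(|s|)$ for a.e. $|s|\le1$.
- **(H2)** If $n\ge4$, then $|F'(s)|\le C_0|s|^{P-1}$ for a.e. $|s|\ge1$, with some $P<\frac{n+3}{n-1}$.
- **(H3)** $F(s)\ge c_0|s|^p\mu(\min\{|s|,1\})$ for all $s$, with $c_0>0$.

A *solution on $[0,T)$* is a distributional solution $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ of (1.1) supported in $\{|x|\le t+R\}$. If $n\le3$, we also require $u$ to be bounded on compact time intervals. The lifespan $T_\varepsilon$ is the supremum of the $T$ for which a solution exists. Constants may depend on $n,F,f,g$, but not on $\varepsilon$ or $T$.

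**Theorem 1.** *Assume (H1) and (H2). There is $c>0$ such that (1.1) has a unique solution on $[0,T)$ whenever $1\le T\le\infty$ and*
$$\varepsilon^{p(p-1)}\,(1+A(T))\le c .$$

**Theorem 2.** *Assume (H1)–(H3) and $(f,g)\ne(0,0)$. Then $A(T_\varepsilon)\le C\varepsilon^{-p(p-1)}$ for all small $\varepsilon>0$.*

Taking $\mu\equiv1$ solves Problem A.

**Corollary 3.** *Let $n\ge2$, $F=|u|^p$ and $(f,g)\neq(0,0)$. For small $\varepsilon>0$,*
$$\exp\big(c\varepsilon^{-p(p-1)}\big)\le T_\varepsilon\le\exp\big(C\varepsilon^{-p(p-1)}\big).$$

The next corollary solves Problem B. It follows by applying both theorems with $\mu/\mu(1)$.

**Corollary 4.** *Let $F(u)=|u|^p\mu(|u|)$, where $\mu$ is continuous and nondecreasing on $[0,\infty)$, and positive and $C^1$ on $(0,\infty)$. Suppose that $\lambda\mu'(\lambda)=O(\mu(\lambda))$ as $\lambda\to0$. If $n\ge4$, assume (H2).*

1. *If $A(\infty)<\infty$, the solution is global for small $\varepsilon$.*
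2. *If $A(\infty)=\infty$ and $(f,g)\ne(0,0)$, then for small $\varepsilon>0$ the lifespan is finite and $A(T_\varepsilon)\asymp\varepsilon^{-p(p-1)}$.*

Part 2 is new even for $n=3$. It removes the power loss, the symmetry and the sign conditions in [WZ].

### Method

Theorem 2 adapts the method by which Kon'kov and Shishkov [KS, Lemmas 3.1–3.3] obtained a Keller–Osserman condition for higher order evolution inequalities. One tests the equation with a cutoff that varies in a layer of arbitrary width. This bounds the increment of a monotone functional across the layer from below. One then sums over the stopping times at which the functional doubles. The method needs no comparison principle, which matters because the wave kernel is not positive for $n\ge4$. Our cutoffs multiply superpositions of plane waves, in the spirit of [YZ, ZH, ISW].

Our functional is essentially an $\ell^p$ sum over dyadic scales, and Theorem 1 is proved in a norm of the same form. We use Tataru's reduction to hyperbolic space [Ta] with two additions. First, we remove a logarithmic loss from his estimate. Second, we work in $L^r$ with $r>p+1$, rather than in $L^{p+1}$ as in [GLS]. Finite propagation speed turns this surplus of integrability into summable interactions between scales.

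### Notation

Put $m=\frac{n-1}2$. The equation for $p$ reads $m(p-1)=1+\frac1p$, and it gives

$$\kappa:=m-\frac1p=n-mp=\frac{2m}{p+1}>0.\tag{1.2}$$

Fix $P\in(p,1+\frac2m)$, chosen so that (H2) holds if $n\ge4$. Set

$$r=P+1,\quad r'=\frac rP,\quad \nu=P-p,\quad \gamma=\frac{m\nu}{r},\quad \delta_0=\kappa-\frac{2m}r=\frac{2\gamma}{p+1}.$$

Then $2<r<2+\frac2m$, and $\delta:=\min\{\delta_0,\gamma-\delta_0\}$ is positive.

From now on we translate time so that the data are given at $t_0=R+1$. Solutions are then supported in $\{t-|x|\ge1\}$. The translation changes $A(T)$ by a bounded amount, which does not affect either theorem. We write $E$ for convolution with the forward fundamental solution of $\Box$.

## 2. A dispersive estimate without loss on hyperbolic space

On $\mathbb H^n$ let $\rho$ denote the distance, $D=(-\Delta_{\mathbb H}-m^2)^{1/2}$ and $S(\tau)=\sin(\tau D)/D$. Put

$$\vartheta=1-\frac2r,\qquad \sigma=1-\frac{m(r-2)}2\in(0,1).$$

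These numbers satisfy

$$(1-\vartheta)\sigma+\vartheta(m+1)=1,\qquad (1-\sigma)(1-\vartheta)=m\vartheta.\tag{2.1}$$

**Proposition 2.1.** *We have*
$$\|S(\tau)\|_{L^{r'}\to L^r}\le C\begin{cases}\tau^{2(2\sigma-1)/r},&0<\tau\le1,\\ e^{-m\vartheta\tau},&\tau\ge1.\end{cases}$$

Tataru's estimate has an extra factor that grows polynomially in $\tau$. We avoid it by subtracting a multiple of the operator $B_\tau$ with kernel $1_{\{\rho<\tau\}}$. The following lemma is an instance of the endpoint Kunze–Stein phenomenon, and its proof follows an idea of Ionescu [I].

**Lemma 2.2.** $\|B_\tau\|_{L^{r'}\to L^r}\le Ce^{m(1-\vartheta)\tau}$.

*Proof.* Use half-space coordinates $(y,h)\in\mathbb R^{2m}\times(0,\infty)$. The volume element is $h^{-2m-1}dy\,dh$, and

$$\cosh\rho=1+\frac{|y-y'|^2+(h-h')^2}{2hh'}.$$

For fixed $h,h'$, the condition $\rho<\tau$ confines $y-y'$ to a ball of volume at most $C(hh')^me^{m\tau}$.

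Let $U,V\subset\mathbb H^n$ have finite measure, and put $w=h^{-m}$. Let $a(w)$ and $b(w)$ be the Euclidean measures of their slices at height $h$. Then $|U|=\frac1m\int a(w)\,w\,dw$, and similarly for $V$. Moreover,

$$\langle B_\tau1_U,1_V\rangle\le Ce^{m\tau}\iint\min\{a(w),b(w')\}\,dw\,dw'=Ce^{m\tau}\int_0^\infty|\{a>\lambda\}|\,|\{b>\lambda\}|\,d\lambda .$$

Every measurable $Z\subset(0,\infty)$ satisfies $|Z|^2\le2\int_Zw\,dw$. By Cauchy–Schwarz in $\lambda$, the right side is therefore at most $Ce^{m\tau}|U|^{1/2}|V|^{1/2}$.

Thus $B_\tau:L^{2,1}\to L^{2,\infty}$ has norm at most $Ce^{m\tau}$. Also $B_\tau:L^1\to L^\infty$ has norm at most $1$. Real interpolation with parameters $(\vartheta,r')$ gives the stated bound from $L^{r'}$ to $L^{r,r'}\subset L^r$. ∎

*Proof of Proposition 2.1.* We use the standard Abel transform formula [Ko]. If $K$ is bounded and compactly supported, the operator with kernel $K(\cosh\rho)$ equals $\widehat K(D)$, where

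$$\widehat K(\lambda)=\int_{\mathbb R}e^{i\lambda s}\int_{\mathbb R^{2m}}K\big(\cosh s+\tfrac12|y|^2\big)\,dy\,ds .$$

This number is the eigenvalue of the operator on the function $h^{m+i\lambda}$.

For $\sigma\le\operatorname{Re}z\le m+1$ define

$$M_z=\int_0^\tau(\cosh\tau-\cosh s)^{z-1}\cos(sD)\,ds .$$

For fixed $\tau$ this is a bounded analytic family of operators on $L^2$, and $M_1=S(\tau)$. When $\operatorname{Re}z=m+1$, the beta integral

$$\int_{\mathbb R^{2m}}\big(a-\tfrac12|y|^2\big)_+^{z-m-1}dy=(2\pi)^m\frac{\Gamma(z-m)}{\Gamma(z)}\,a_+^{z-1}$$

shows that $M_z$ has the kernel

$$\frac{\Gamma(z)}{2(2\pi)^m\Gamma(z-m)}\,(\cosh\tau-\cosh\rho)_+^{z-m-1}.$$

Hence $M_{m+1}=c_nB_\tau$, and

$$\|M_z\|_{L^1\to L^\infty}\le C(1+|z|)^m\qquad(\operatorname{Re}z=m+1).\tag{2.2}$$

*The case $\tau\le1$.* Since $\cosh\tau-\cosh s\ge\frac12(\tau^2-s^2)$, we have $\|M_z\|_{L^2\to L^2}\le C\tau^{2\sigma-1}$ on $\operatorname{Re}z=\sigma$. Stein's interpolation theorem, (2.1) and (2.2) give the claim.

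*The case $\tau\ge1$.* Put $\xi=\cosh s/\cosh\tau$ and

$$N_z:=M_z-(\cosh\tau)^{z-m-1}M_{m+1}=(\cosh\tau)^{z-1}\int_0^\tau\big[(1-\xi)^{z-1}-(1-\xi)^m\big]\cos(sD)\,ds .$$

This family also satisfies (2.2). On $\operatorname{Re}z=\sigma$, the bracket is bounded in modulus by $C(1+|z|)\,\xi(1-\xi)^{\sigma-1}$. This follows from the mean value theorem if $\xi\le\frac12$, and is immediate otherwise.

We have $\xi\le2e^{-(\tau-s)}$ and $1-\xi\ge c\min\{1,\tau-s\}$. So $\int_0^\tau\xi(1-\xi)^{\sigma-1}ds\le C$ uniformly in $\tau$, and

$$\|N_z\|_{L^2\to L^2}\le C(1+|z|)\,e^{-(1-\sigma)\tau}\qquad(\operatorname{Re}z=\sigma).$$

Stein interpolation and (2.1) give $\|N_1\|_{L^{r'}\to L^r}\le Ce^{-m\vartheta\tau}$. Finally,

$$S(\tau)=N_1+c_n(\cosh\tau)^{-m}B_\tau,$$

and Lemma 2.2 bounds the last term by $Ce^{-m\vartheta\tau}$. ∎

## 3. Dyadic estimates in Minkowski space

For $L>0$ let $\Sigma(L)=\{t>0,\ L/16<t^2-|x|^2<16L\}$.

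**Lemma 3.1.** *If $G\in L^{r'}$ has compact support in $\Sigma(L)$, then for every $L'>0$,*
$$\|EG\|_{L^r(\Sigma(L'))}\le C\,(L')^{n/r-m}L^{1/r}\,\|G\|_{L^{r'}} .$$

*Proof.* By mollification we may assume that $G$ is smooth. In the forward cone write $(t,x)=e^\tau\zeta$ with $\zeta\in\mathbb H^n$. Then

$$dt\,dx=e^{(2m+2)\tau}d\tau\,d\zeta,\qquad \Box=e^{-2\tau}(\partial_\tau^2+2m\partial_\tau-\Delta_{\mathbb H}).$$

The functions $v=e^{m\tau}EG$ and $\widetilde G=e^{(m+2)\tau}G$ satisfy $(\partial_\tau^2+D^2)v=\widetilde G$. Since $EG$ is supported in $\{t-|x|\ge c\}$ for some $c>0$, the support of $v$ meets each set $\{\tau\le\tau_1\}$ in a compact set. Hence

$$v(\tau')=\int_{-\infty}^{\tau'}S(\tau'-\tau)\widetilde G(\tau)\,d\tau .$$

The two shells correspond to $\tau$-intervals $I,I'$ of fixed length, centred at $\frac12\log L$ and $\frac12\log L'$. The bound in Proposition 2.1 is locally in $L^{r/2}(d\tau)$, because $2\sigma-1>-1$. Young's inequality therefore gives

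$$\|v\|_{L^r(I'\times\mathbb H^n)}\le C(L/L')^{m/2-m/r}\|\widetilde G\|_{L^{r'}(I\times\mathbb H^n)} .$$

It remains to insert

$$\|EG\|_{L^r(\Sigma(L'))}\asymp (L')^{\frac{m+1}r-\frac m2}\|v\|_{L^r(I'\times\mathbb H^n)},\qquad \|\widetilde G\|_{L^{r'}}\asymp L^{\frac{m+2}2-\frac{m+1}{r'}}\|G\|_{L^{r'}} .\qquad∎$$

Partition $\{t-|x|\ge1\}$ into the blocks

$$\Omega_{jk}=\{2^j\le t-|x|<2^{j+1},\ 2^k\le t<2^{k+1}\},\qquad0\le j\le k .$$

Their volumes satisfy $|\Omega_{jk}|\le C2^{j+nk}$. Define

$$a_{jk}(u)=2^{mk+j/p}\,2^{-(j+nk)/r}\|u\|_{L^r(\Omega_{jk})},\qquad b^q_{jk}(G)=2^{mpk+j}\,2^{-(j+nk)/q}\|G\|_{L^q(\Omega_{jk})}.$$

**Proposition 3.2.** *If $G$ vanishes outside $\Omega_{jk}$, then for all $0\le j'\le k'$,*

$$a_{j'k'}(EG)\le C\,2^{-\delta|j'-k|}\,2^{\gamma k}\,b^{r'}_{jk}(G),\tag{3.1}$$

$$a_{j'k'}(EG)\le C\,2^{-\delta|j'-k|}\,b^{r/p}_{jk}(G).\tag{3.2}$$

*Proof.* The closure of $\Omega_{jk}$ is a compact subset of $\Sigma(2^{j+k})$. Apply Lemma 3.1 with $L=2^{j+k}$ and $L'=2^{j'+k'}$. The powers of $2^j$ and $2^{k'}$ cancel, and (1.2) gives

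$$a_{j'k'}(EG)\le C\,2^{-\delta_0(j'-k)}\,b^{r'}_{jk}(G).\tag{3.3}$$

This implies (3.1), since $\delta_0(k-j')\le\gamma k-\delta(k-j')$ when $0\le j'<k$. Because $r/p>r'$, Hölder's inequality and (3.3) also give (3.2) when $j'\ge k-1$.

Now let $j'\le k-2$, and put $\theta=2^{(j'-k)/2}$. Suppose that $(t,x)\in\Omega_{jk}$ can influence $(t',x')\in\Omega_{j'k'}$, that is, $|x'-x|\le t'-t$. Then

$$t-|x|\le t'-|x'|<2^{j'+1}\le t/2\le t'/2,$$

so $|x|\ge t/2$ and $|x'|\ge t'/2$. With $\omega=x/|x|$ and $\omega'=x'/|x'|$ we obtain

$$|x||x'|\,|\omega-\omega'|^2\le(t'-t)^2-(|x'|-|x|)^2\le(t'-|x'|)(t'+|x'|)\le2^{j'+2}t' .$$

Therefore $|\omega-\omega'|\le4\theta$.

Choose a maximal $\theta$-separated set $\{\omega_\alpha\}\subset S^{n-1}$, and let $G_\alpha=G\,1_{\{|\omega-\omega_\alpha|\le6\theta\}}$. These sectors have bounded overlap. By finite propagation speed, $EG=EG_\alpha$ a.e. on $\Omega_{j'k'}\cap\{|\omega'-\omega_\alpha|\le\theta\}$, and these sets cover $\Omega_{j'k'}$.

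The support of $G_\alpha$ has measure at most $C\theta^{2m}2^{j+nk}$. Since $\frac1{r'}-\frac pr=\frac\nu r$, Hölder's inequality gives

$$b^{r'}_{jk}(G_\alpha)\le C\theta^{2m\nu/r}\,b^{r/p}_{jk}(G_\alpha)=C\,2^{-\gamma(k-j')}\,b^{r/p}_{jk}(G_\alpha).$$

Apply (3.3) to each $G_\alpha$, and use $\ell^{r/p}\subset\ell^r$ and the bounded overlap:

$$a_{j'k'}(EG)\le\Big(\sum_\alpha a_{j'k'}(EG_\alpha)^r\Big)^{1/r}\le C\,2^{-(\gamma-\delta_0)(k-j')}\,b^{r/p}_{jk}(G).\qquad∎$$

## 4. Proof of Theorem 1

Let $t_0+1\le T\le\infty$ and $\mathcal C_T=\{t_0<t<T,\ |x|\le t-1\}$. Let $X_T$ be the Banach space of functions on $\mathcal C_T$, extended by zero, with norm

$$\|u\|=\sup_k\Big(\sum_{j}a_{jk}(u)^p\Big)^{1/p}.$$

Since $r>p$,

$$\|u\|_{L^r(2^k\le t<2^{k+1})}\le2^{(n/r-m)k}\|u\| .\tag{4.1}$$

The exponent is negative, because $mr>m(p+1)=n+\frac1p$. Thus $\|u\|_{L^r(\mathcal C_T)}\le C\|u\|$.

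Define $\ell(s)=s^{p-1}\mu(s)$ for $0\le s\le1$ and $\ell(s)=s^{P-1}$ for $s\ge1$. This function is continuous and nondecreasing. Considering $s\le\lambda$ and $s>\lambda$ separately gives

$$\ell(s)\le\mu(\lambda)s^{p-1}+\lambda^{-\nu}s^{P-1}\qquad(s\ge0,\ 0<\lambda\le1).\tag{4.2}$$

**Lemma 4.1.** *If $v,w\in X_T$, $\|v\|\le1$ and $|G|\le\ell(|v|)|w|$, then*
$$\|EG\|\le C(1+A(T))^{1/p}\,\|v\|^{p-1}\|w\| .$$

*Proof.* On $\Omega_{jk}$, use (4.2) with $\lambda_k=2^{-mk/4}$ to write $G=G_1+G_2$, where

$$|G_1|\le\mu(\lambda_k)|v|^{p-1}|w|,\qquad|G_2|\le\lambda_k^{-\nu}|v|^{P-1}|w| .$$

Hölder's inequality gives

$$b_{jk}^{r/p}(G_1)\le\mu(\lambda_k)\,a_{jk}(v)^{p-1}a_{jk}(w),\qquad b^{r'}_{jk}(G_2)\le\lambda_k^{-\nu}2^{-m\nu k}a_{jk}(v)^{P-1}a_{jk}(w).$$

We have $a_{jk}(v)\le1$, $\gamma\le m\nu/2$ and $\sum_ja_{jk}(v)^{p-1}a_{jk}(w)\le\|v\|^{p-1}\|w\|$. Apply (3.2) to $G_1$ and (3.1) to $G_2$, and sum over the blocks:

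$$a_{j'k'}(EG)\le C\|v\|^{p-1}\|w\|\sum_{k:\,2^k<T}2^{-\delta|j'-k|}\big(\mu(\lambda_k)+2^{-m\nu k/4}\big).$$

By Young's inequality for sequences, the $\ell^p$ norm in $j'$ of the last sum is at most $C\big(1+\sum_{2^k<T}\mu(\lambda_k)^p\big)^{1/p}$. Since $\mu$ is monotone,

$$\sum_{2^k<T}\mu(\lambda_k)^p\le1+CA(T^{m/4})\le C(1+A(T)).$$

The last step holds because $y\mapsto A(e^y)$ is increasing, concave and zero at $y=0$. ∎

**Fixed point.** If $n\le3$, replace $F(s)$ for now by $F(\max\{-1,\min\{s,1\}\})$. Then in every dimension $|F'(s)|\le C_0\ell(|s|)$ a.e., so

$$|F(s)-F(s')|\le C_0\,\ell(|s|+|s'|)\,|s-s'| .$$

Let $u^0$ be the free wave with data $(f,g)$. Take a smooth $\beta(t)$ that vanishes for $t\le t_0+1$ and equals $1$ for $t\ge t_0+2$. Then $\beta u^0=E(\beta''u^0+2\beta'u^0_t)$. This source and the function $(1-\beta)u^0$ are bounded and occupy finitely many blocks. By (3.2), $u^0\in X_\infty$, and likewise $\partial_{x_i}u^0\in X_\infty$. Let $M$ bound all these norms.

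Put $\Phi(u)=\varepsilon u^0+EF(u)$. If $4M\varepsilon\le1$, Lemma 4.1 shows that on the ball $\|u\|\le2M\varepsilon$ the map $\Phi$ has Lipschitz constant at most

$$C(1+A(T))^{1/p}\varepsilon^{p-1}.$$

This is at most $\frac12$ when the constant $c$ in Theorem 1 is small. Since $\|\Phi(0)\|\le M\varepsilon$, the map $\Phi$ has a fixed point $u$ in the ball.

The iterates $u_N=\Phi^N(0)$ satisfy $\|\partial_{x_i}u_N\|\le2M\varepsilon$. This follows by induction from Lemma 4.1, because $\partial_{x_i}$ commutes with $E$ and $|\partial_{x_i}F(u_N)|\le C_0\ell(|u_N|)|\partial_{x_i}u_N|$. Taking weak limits in $L^r$, we get

$$\|u\|+\|\nabla_xu\|\le C\varepsilon .\tag{4.3}$$

In particular, $u\in L^r_tW^{1,r}_x$.

**Regularity for $n\ge4$.** Here $r<n$. From $P<1+\frac4{n-1}$ we get $n(P-1)<P+3\le2P(P+1)$, which gives $2P\le\frac{nr}{n-r}$. On a bounded time interval, Sobolev's inequality and the compact support then yield

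$$\|F(u(t))\|_{L^2}\le C\big(1+\|u(t)\|_{W^{1,r}}^P\big),$$

with $C$ depending on the interval. The right side is integrable in $t$ because $P<r$. The energy estimate gives $u\in C_tH^1\cap C^1_tL^2$.

**Boundedness for $n=2,3$.** Here $n<r<2p$. The exponent $b=2r(p-1)/(r-2)$ therefore exceeds $r$, and $W^{1,r}\subset L^b$. The truncated $F$ satisfies $|F'(s)|\le C_0|s|^{p-1}$, so

$$\|F(u(t))\|_{H^1}\le C\|u(t)\|_{L^b}^{p-1}\|u(t)\|_{W^{1,r}}\le C\|u(t)\|^p_{W^{1,r}} .$$

By (4.1), (4.3) and Hölder's inequality in $t$,

$$\int_{t_0}^T\|F(u(t))\|_{H^1}\,dt\le C\varepsilon^p\sum_k2^{k(1-p/r)}\,2^{kp(n/r-m)}=C\varepsilon^p\sum_k2^{-p\delta_0k}\le C\varepsilon^p .$$

The energy estimate gives $u\in C_tH^2\cap C_t^1H^1$ and $\|\nabla_{t,x}u(t)\|_{H^1}\le C\varepsilon$.

Let $B$ be a unit ball, and let $I\subset[t_0,T)$ be a unit interval containing $t$. Then

$$\|u(t)\|_{L^2(B)}\le C\|u\|_{L^r(I\times B)}+C\|u_t\|_{L^2(I\times B)}\le C\varepsilon.$$

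Since $H^2(B)\subset L^\infty(B)$, we conclude that $|u|\le C\varepsilon\le1$. So $u$ solves the original equation.

**Uniqueness.** Every solution lies in $L^r$ on compact time intervals, by boundedness if $n\le3$ and by $H^1\subset L^r$ if $n\ge4$. Suppose that two solutions $u,v$ agree up to time $t_1\ge t_0$. Let $Z=\mathcal C_T\cap\{t_1<t<t_1+h\}$. Applying (3.1) on finitely many blocks gives

$$\|u-v\|_{L^r(Z)}\le C\|F(u)-F(v)\|_{L^{r'}(Z)}\le C\big\|1+|u|+|v|\big\|_{L^r(Z)}^{P-1}\,\|u-v\|_{L^r(Z)},$$

with $C$ independent of small $h$. Hence $u=v$ on $Z$ for small $h$, and uniqueness follows by continuity. This proves Theorem 1. ∎

We record one consequence. The solution satisfies $|F(u)|\le C(|u|^p+|u|^P)$, so uniqueness and (4.3) show that for each fixed $T_0$ and all small $\varepsilon$,

$$\iint_{t_0<t<T_0}|F(u)|\,dx\,dt\le C(T_0)\,\varepsilon^p .\tag{4.4}$$

## 5. Proof of Theorem 2

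Let $u$ be the solution on its maximal interval $[t_0,T)$. If $\phi$ is smooth and vanishes for $t\ge t_2$, where $t_2<T$, then

$$\iint u\,\Box\phi=\iint F(u)\,\phi+\varepsilon\Lambda(\phi),\qquad\Lambda(\phi):=\int(g\phi-f\phi_t)(t_0,x)\,dx .\tag{5.1}$$

By (H3), $F\ge0$. Define the continuous nondecreasing functions

$$I(Q)=\iint_{t_0<t<Q}F(u)\,dx\,dt,\qquad J(t)=\varepsilon^p+\int_{t_0}^tI(Q)^p\,Q^{-mp}\,dQ .$$

### Step 1. Test functions

All pointwise statements in this step concern the region $|x|\le t$. Let $d\omega$ be normalized measure on $S^{n-1}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $Q\ge t_0$ put

$$\psi_Q(t,x)=\int_{S^{n-1}}\chi\Big(\frac{t-x\cdot\omega}Q\Big)\,d\omega .$$

This is a nonnegative free wave. It equals $1$ for $t\le Q$, and $\Lambda(\psi_Q)=\int g$. Note that

$$t-x\cdot\omega=(t-|x|)+\tfrac12|x|\,\big|\omega-x/|x|\big|^2.$$

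So the set $\{\omega:t-x\cdot\omega\le3Q\}$ has measure at most $C(Q/t)^m$, and it is empty if $t-|x|>3Q$. If $t-|x|\le Q\le t$, the set $\{\omega:t-x\cdot\omega\le2Q\}$ contains a cap of radius $(Q/t)^{1/2}$. Therefore

$$\psi_Q+Q|\partial_t\psi_Q|\le C(Q/t)^m\,1_{\{t-|x|\le3Q\}},\tag{5.2}$$

$$\psi_Q\ge c_1(Q/t)^m\qquad\text{if }t-|x|\le Q\le t.\tag{5.3}$$

The next lemma replaces the usual sign conditions on the data.

**Lemma 5.1.** *There are $Q_*>t_0$ and a smooth free wave $\psi_*$ such that $\Lambda(\psi_*)\ge1$, $\psi_*\ge0$ for $t\ge Q_*$, and*
$$|\psi_*|+|\partial_t\psi_*|\le Ct^{-m}\,1_{\{t-|x|\le3Q_*\}} .$$

*Proof.* For $\chi_0\in C_c^\infty(\mathbb R\times S^{n-1})$ let $\psi^0=\int\chi_0(t-x\cdot\omega,\omega)\,d\omega$. In terms of the Radon transform $\mathcal R$,

$$\Lambda(\psi^0)=\iint(\mathcal Rg-\partial_s\mathcal Rf)(s,\omega)\,\chi_0(t_0-s,\omega)\,ds\,d\omega .$$

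Under $(s,\omega)\mapsto(-s,-\omega)$, the function $\mathcal Rg$ is even and $\partial_s\mathcal Rf$ is odd. If they were equal, both would vanish, and then $f=g=0$. So we can choose $\chi_0$ with $\Lambda(\psi^0)=2$.

As in (5.2), $|\psi^0|+|\partial_t\psi^0|\le C_1t^{-m}1_{\{t-|x|\le K\}}$ for some $C_1,K$. For $Q_*>\max\{K,t_0\}$ set

$$\psi_*=\psi^0+(C_1/c_1)\,Q_*^{-m}\psi_{Q_*}.$$

By (5.3), $\psi_*\ge0$ for $t\ge Q_*$. Also $\Lambda(\psi_*)=2+O(Q_*^{-m})$, which is at least $1$ for large $Q_*$. ∎

### Step 2. The layer inequality

**Lemma 5.2.** *Let $\varepsilon$ be small, $t_1\ge Q_*$, $0<d\le1$ and $t_2:=(1+d)t_1<T$. Then*
$$\iint_{t_1<t<t_2}|u|^p\,dx\,dt\ge c\,d^{2p}\,t_1^\kappa\,J(t_1).$$

*Proof.* Choose a smooth $\eta(t)\in[0,1]$ equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_2$, with $|\eta^{(i)}|\le C(d\,t_1)^{-i}$ for $i=1,2$. For a free wave $\psi$ we have $\Box(\eta\psi)=\eta''\psi+2\eta'\psi_t$. For $a>0$ put

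$$W(a)=d^{-2}\,t_1^{-m-1}\int_{t_1}^{t_2}\int_{|x|=t-a}|u|\,dS\,dt .$$

The domain of integration has measure at most $Ct_1^n$, and $n(p-1)-(m+1)p=-\kappa$. So Hölder's inequality gives

$$\int_0^\infty W^p\,da\le C\,d^{-2p}\,t_1^{-\kappa}\iint_{t_1<t<t_2}|u|^p .\tag{5.4}$$

First take $\phi=\eta\psi_*$ in (5.1). By Lemma 5.1 and (4.4),

$$C\int_0^{3Q_*}W\,da\ge\varepsilon-CI(Q_*)\ge\varepsilon/2 .$$

Hence $\varepsilon^p\le C\int_0^\infty W^p\,da$.

Next take $\phi=\eta\psi_Q$ with $t_0\le Q\le t_1$. By (5.2),

$$|\Box\phi|\le Cd^{-2}\,t_1^{-m-1}Q^{m-1}\,1_{\{t_1\le t\le t_2,\ t-|x|\le3Q\}}.$$

Therefore

$$Q^{-m}I(Q)\le C\varepsilon Q^{-m}+\frac CQ\int_0^{3Q}W\,da .$$

Raise this to the power $p$ and integrate over $t_0\le Q\le t_1$. Hardy's inequality and $mp>1$ give

$$J(t_1)\le C\varepsilon^p+C\int_0^\infty W^p\,da\le C\int_0^\infty W^p\,da .$$

Now apply (5.4). ∎

### Step 3. The increment inequality

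Put $N=n+2$ and $b=2p^2+1$, and set

$$Y(y)=J(e^y),\qquad w(y)=\mu(e^{-Ny})^p,\qquad y_0=2p\log(1/\varepsilon).$$

The function $w$ is nonincreasing and at most $1$.

**Lemma 5.3.** *Let $\varepsilon$ be small, $y\ge y_0$, $0<d\le1$ and $y+d<\log T$. If $d^{2p}Y(y)\ge\varepsilon^p$, then*
$$Y(y+d)-Y(y)\ge c\,d^{\,b}\,w(y)\,Y(y)^p .$$

*Proof.* Let $t_1=e^y\ge\varepsilon^{-2p}$ and $\lambda=t_1^{-N}$. By (H3),

$$|u|^p\le\lambda^p+\frac{F(u)}{c_0\,\mu(\lambda)} .$$

Integrate this over $\{t_1<t<(1+d/2)t_1,\ |x|\le t\}$. By Lemma 5.2, the left side contributes at least $c\,d^{2p}t_1^\kappa J(t_1)\ge c\varepsilon^p$. The term $\lambda^p$ contributes at most $C/t_1\le C\varepsilon^{2p}$, so it can be absorbed. Thus

$$I\big((1+d/2)t_1\big)\ge c\,\mu(\lambda)\,d^{2p}\,t_1^\kappa\,J(t_1).$$

Insert this in the definition of $J$ on the interval $(1+d/2)t_1\le Q\le(1+d)t_1$. The powers of $t_1$ cancel, since $1+\kappa p-mp=0$. The claim follows from $1+d\le e^d$. ∎

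### Step 4. Summation over doubling times

This step follows [KS, Lemma 3.3]. Suppose that $y_0<y_*<\log T$. As long as $y_i<y_*$, define

$$y_{i+1}=\max\{y\in[y_i,y_*]:Y(y)\le2Y(y_i)\}.$$

Since $Y$ is continuous and $Y(y_*)<\infty$, the sequence reaches $y_*$ in finitely many steps. For each $i$ with $y_i<y_*$, write $Y_i=Y(y_i)$ and $d_i=y_{i+1}-y_i$. Then $Y_i\ge2^i\varepsilon^p$ and $Y(y_{i+1})-Y_i\le Y_i$. There are three cases.

*Case 1: $d_i\ge1$.* Apply Lemma 5.3 with $d=1$ at the points $y_i+l$, $0\le l<\lfloor d_i\rfloor$, and add. Since $w$ is nonincreasing and $\lfloor d_i\rfloor\ge d_i/2$, we get $Y_i\ge cY_i^p\int_{y_i}^{y_{i+1}}w$. Hence

$$\int_{y_i}^{y_{i+1}}w\le CY_i^{1-p}.$$

*Case 2: $d_i<1$ and $d_i^{2p}Y_i\ge\varepsilon^p$.* Lemma 5.3 gives $d_i^{\,b}\,w(y_i)\le CY_i^{1-p}$. Since $w\le1$,

$$\int_{y_i}^{y_{i+1}}w\le d_i\,w(y_i)^{1/b}\le CY_i^{(1-p)/b}.$$

*Case 3: $d_i<1$ and $d_i^{2p}Y_i<\varepsilon^p$.* Then

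$$\int_{y_i}^{y_{i+1}}w\le d_i\le2^{-i/(2p)}.$$

All three bounds decay geometrically in $i$. Summing them gives

$$\int_0^{y_*}w\le y_0+C\varepsilon^{-p(p-1)}+C\varepsilon^{-p(p-1)/b}+C\le C\varepsilon^{-p(p-1)} .$$

The same bound is trivial if $0<y_*\le y_0$. Finally, $\int_0^{y_*}w=\frac1NA(e^{Ny_*})\ge\frac1NA(e^{y_*})$. Letting $y_*\uparrow\log T$ gives $A(T)\le C\varepsilon^{-p(p-1)}$. This proves Theorem 2. ∎
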